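\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{An exact quadrature law for Verlinde's emergent gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2016, Verlinde traced apparent dark matter to the strain around inclusions in an elastic medium. In 2017, Dai and Stojkovic objected that the mean strain is only Newtonian. In 2020, Yoon disputed this and proposed $g^2=g_B^2+g_D^2$, which with Verlinde's $g_D$ contradicts planetary data. We treat finely divided inclusions of arbitrary shape and volume fraction $\phi$, without spherical symmetry. The field defined by the stress has mean $g_B$ and mean square $g_B^2+\frac14\kappa a_0^2\phi(1-\phi)$. The exact range of $\kappa$ is $[0,9/4]$, and $\kappa=6/5$ for every isotropic arrangement. Hence $g_D$ never exceeds $3a_0/8$, and with this $g_D$ the quadrature law satisfies the perihelion constraints from Mercury to Saturn. We also determine exactly when Verlinde's assumption on the principal strains can hold, and prove that the root mean square is the only power mean of the strain that gives flat rotation curves.
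\end{abstract}

\section{Introduction}
In 2016, Verlinde argued that matter removes entropy from the dark energy of de Sitter space, and that the elastic response to this removal is seen as dark matter \cite{Verlinde}. For a point mass he found the extra acceleration $g_D=\sqrt{a_0g_B/6}$, where $g_B$ is the Newtonian acceleration and $a_0=cH_0$, and he set $g=g_B+g_D$. In 2017, Dai and Stojkovic objected that the derivation uses a root mean square in place of a mean \cite{DS}. In the same year, Hees, Famaey and Bertone, following Milgrom and Sanders \cite{MS}, showed that the formula violates perihelion constraints by seven orders of magnitude \cite{Hees}. In 2020, Yoon answered Dai and Stojkovic and proposed $g^2=g_B^2+g_D^2$ by adding energies \cite{Yoon}. This quadrature law has since been applied to disk galaxies and dwarf spheroidals \cite{YPH,YHH}. In 2022, however, Chan and Lee showed that it also fails in the Solar System \cite{CL}. A review from 2026 still lists the restriction to spherical systems and the Solar System conflict among the problems of the theory \cite{White}.

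Verlinde's $g_D$ rests on an estimate for dilute inclusions and on the assumption that a certain inequality is saturated. Here we remove both restrictions. We derive
\begin{equation}
g^2=g_B^2+g_D^2,\qquad g_D^2=\kappa\,\frac{a_0^2}{4}\,\phi(1-\phi),\label{main}
\end{equation}
where $g$ is the root mean square field, $\phi$ is the local volume fraction of the inclusions, and $\kappa$ is a geometric factor whose exact range we find. The formula in current use has $\phi$ in place of $\kappa\phi(1-\phi)$, and is applied in the Solar System where this ``fraction'' is far larger than one. Our results are statements about Verlinde's elastic model. That matter responds to the root mean square remains a postulate, as it is in \cite{Verlinde,Yoon}.

Section 2 sets up the model, and Section 3 recalls the dispute. Section 4 proves (\ref{main}). Section 5 treats Verlinde's principal strain, and Section 6 treats inclusions that are not small. Section 7 applies the results to the Solar System, and Section 8 discusses them.

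\section{Verlinde gravity and elastic inclusions}
We use the dictionary of \cite{Verlinde,Yoon} in three space dimensions. A displacement $u_i$ has strain and stress
\begin{equation}
\epsilon_{ij}=\frac12(\nabla_iu_j+\nabla_ju_i),\qquad
\sigma_{ij}=\frac{a_0^2}{8\pi G}(\epsilon_{ij}-\epsilon_{kk}\delta_{ij}).
\end{equation}
A prime on a tensor denotes its traceless part. Let $n$ be the unit vector opposite to the Newtonian field, and write $\epsilon_{nn}=n_i\epsilon_{ij}n_j$. The surface mass density is $\Sigma=\sigma_{nn}/a_0$, so the inward gravitational field $4\pi G\Sigma$ is
\begin{equation}
\gamma=\frac{a_0}{2}(\epsilon_{nn}-\tr\epsilon).\label{gamma}
\end{equation}

Matter removes the entropy from a set of inclusions. Let $\chi$ be 1 on this set and 0 elsewhere. Verlinde's equation for the displacement is $\nabla\cdot u=-\frac32\chi$. We split $u$ into a mean part and a fluctuation, and we take the fluctuation to be a gradient, as Verlinde does for $u$:
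\begin{equation}
u=u^B+\nabla w,\qquad \nabla\cdot u^B=-\frac32\phi,\qquad
\nabla^2w=\theta\equiv-\frac32(\chi-\phi).\label{split}
\end{equation}
Accordingly $\epsilon=\epsilon^B+\epsilon^D$ and $\gamma=\gamma^B+\gamma^D$, where $\epsilon^D=\nabla\nabla w$ is the Hessian of $w$.

In the dark gravity regime the mean displacement is $u^B=\Phi_Bn/a_0$. Since $n$ is a unit vector, (\ref{gamma}) gives $\gamma^B=-\frac12\Phi_B\nabla\cdot n$. Thus
\begin{equation}
\gamma^B=g_B\qquad\text{for}\qquad \Phi_B=-\frac{2g_B}{\nabla\cdot n}.\label{PhiB}
\end{equation}
By $\nabla\cdot(g_Bn)=4\pi G\rho$, this $\Phi_B$ is the one Yoon uses for nonspherical sources (eq.~(8) of \cite{YPH}). For a spherical source it is Verlinde's $\Phi_B=-GM(r)/r$. The volume of the inclusions within radius $r$ and their fraction are then
\begin{equation}
V_M(r)=\frac{8\pi GM(r)r}{3a_0},\qquad
\phi=\frac{2}{3a_0}(g_B+4\pi G\rho r).\label{phi}
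\end{equation}

We now define the average over small inclusions. Fix a bounded open region in which $\phi$, $n$ and $\epsilon^B$ are bounded and measurable. An \emph{arrangement} is a sequence $(\chi_k,w_k)$ of solutions of (\ref{split}) such that $w_k$ and $\nabla w_k$ tend to zero locally uniformly. We assume nothing about shapes, periodicity or randomness.

For a smooth cutoff $\eta$ supported in the region,
\begin{equation}
\nabla\nabla(\eta w_k)=\eta\,\epsilon^D_k+o(1)\quad\text{uniformly}.\label{cut}
\end{equation}
We use the Calder\'on--Zygmund theorem \cite{Stein}: the operators $\nabla_i\nabla_j\nabla^{-2}$ are bounded on $L^p(\mathbb R^3)$ for $1<p<\infty$, with norm at most $C/(p-1)$ for $p\le2$. As $\theta_k$ is bounded, (\ref{cut}) shows that $\epsilon^D_k$ is locally bounded in every such $L^p$. A subsequence, which we fix, therefore has a Young measure \cite{Muller}. This is a probability distribution of $(\chi,\epsilon^D)$ at almost every point, with expectation $\av{\,\cdot\,}$, such that $F(\chi_k,\epsilon^D_k)$ converges weakly to $\av F$ for every continuous $F$ of polynomial growth. Statements about averages hold almost everywhere. Because $w_k\to0$ and $\chi^2=\chi$,
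\begin{equation}
\av{\epsilon^D}=0,\qquad \av\chi=\phi,\qquad \av{\theta^2}=\frac94\phi(1-\phi).\label{means}
\end{equation}
In particular, arrangements exist only where $0\le\phi\le1$.

We need one standard rule for turning integral inequalities into local ones. If $F$ is continuous, has polynomial growth, and $F(0)=0$, then
\begin{equation}
\int F(\nabla\nabla v)\,dV\ge0\ \text{ for all }v\in C_c^\infty(\mathbb R^3)
\quad\Longrightarrow\quad \av{F(\epsilon^D)}\ge0.\label{rule}
\end{equation}
Indeed, by mollification the hypothesis holds for $v=\eta w_k$, so (\ref{cut}) gives $\int\av{F(\eta\epsilon^D)}dV\ge0$. Letting $\eta$ increase to the indicator of a ball shows that $\av{F(\epsilon^D)}$ has a nonnegative integral over every small ball, which proves (\ref{rule}). When $F$ depends continuously on a parameter, we apply (\ref{rule}) to a countable dense set of parameter values. We may then substitute the local value of $n$ or $\epsilon^B$ for the parameter.

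\section{Dai and Stojkovic's criticism and Yoon's reply}
Verlinde computes $g_D$ from the largest eigenvalue $e$ of $\epsilon'$, through $g_D=a_0e/2$. This agrees with (\ref{gamma}) outside the inclusions if $n$ is replaced by the corresponding eigenvector. Dropping boundary terms, he finds $\int e^2dV\le V_M$. He assumes equality, which requires the other two eigenvalues to coincide, and differentiates. The outcome is
\begin{equation}
g_D^2=\frac{a_0^2}{4}\phi,\label{old}
\end{equation}
which is $a_0g_B/6$ for a point mass.

Dai and Stojkovic \cite{DS} write $e$ as a term of order $1/r^2$ plus a fluctuation that is assumed to average to zero. They observe that the cross term then drops out of the mean square, and that Verlinde's $1/r$ law comes from the fluctuation alone. They conclude that the averaged field is Newtonian.

Yoon \cite{Yoon} replies that Verlinde's relation concerns only the dark part of the energy. He adds the Newtonian energy to it, regards a cross term as unlikely, and obtains the quadrature law with (\ref{old}). Neither paper computes the fluctuation from (\ref{split}).

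\section{The quadrature law}
Define $g^2=\av{\gamma^2}$ and $g_D^2=\av{(\gamma^D)^2}$. Since $\gamma$ is linear in the strain, (\ref{PhiB}) and (\ref{means}) give
\begin{equation}
\av\gamma=g_B,\qquad g^2=g_B^2+g_D^2.\label{quad}
\end{equation}
The task is to find $g_D$. In Fourier space, $\nabla\nabla v$ is $-k_ik_j\hat v$. Plancherel's theorem therefore gives, for $X=\nabla\nabla v$ and constant $n$,
\[
\int X_{ij}X_{ij}\,dV=\int(\tr X)^2dV,\qquad
\int(X_{nn}-\tr X)^2dV\le\int(\tr X)^2dV,
\]
the second because $0\le k^2-(k\cdot n)^2\le k^2$. Apply (\ref{rule}) to the first relation, with both signs. We get
\begin{equation}
\av{\epsilon^D_{ij}\epsilon^D_{ij}}=\av{\theta^2},\qquad
\av{\epsilon'^D_{ij}\epsilon'^D_{ij}}=\frac23\av{\theta^2}=\frac32\phi(1-\phi).\label{shear}
\end{equation}
This is a local form of the Bitter--Crum theorem, by which the energy of dilatational inclusions does not depend on their shape \cite{FPL}. Applying (\ref{rule}) to the second relation gives $g_D^2\le\frac14a_0^2\av{\theta^2}$. Hence (\ref{main}) holds with $0\le\kappa\le9/4$.

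Call an arrangement \emph{isotropic} if $\av{\epsilon^D_{ij}\epsilon^D_{kl}}$ is invariant under rotations. Then $g_D$ does not depend on $n$, and we may average over the directions of $n$. We have $\epsilon^D_{nn}-\theta=\epsilon'^D_{nn}-\frac23\theta$. The angular means of $\epsilon'_{nn}$ and $(\epsilon'_{nn})^2$ are $0$ and $\frac2{15}\epsilon'_{ij}\epsilon'_{ij}$. So
\begin{equation}
\kappa=\frac2{15}\cdot\frac32+\frac49\cdot\frac94=\frac65.
\end{equation}

To show that the range of $\kappa$ is exact, we use two periodic patterns, first with constant $\phi$ and $n$.

\emph{Slabs.} For parallel slabs with unit normal $m$, we have $\epsilon^D_{ij}=\theta m_im_j$. Then $\kappa=\frac94(1-(m\cdot n)^2)^2$, which takes every value in $[0,9/4]$.

\emph{Coated spheres.} Following Hashin \cite{Hashin}, fill a period cell with disjoint balls, up to a null set. In a ball of radius $R$, let the inclusion be the concentric core of radius $a=\phi^{1/3}R$. With $s$ the distance from the center, take $dw/ds=-(1-\phi)s/2$ in the core and $dw/ds=(\phi s-a^3/s^2)/2$ in the coating. This vanishes at $s=R$, so setting $w=0$ there joins the balls into a solution. We find
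\begin{equation}
\epsilon'^D_{ij}=0\ \text{ in the core},\qquad
\epsilon'^D_{ij}=\frac{a^3}{2s^3}(3\hat s_i\hat s_j-\delta_{ij})\ \text{ in the coating}.\label{coat}
\end{equation}
This pattern is isotropic.

Patterns can be glued when $\phi$, $n$, $\epsilon^B$ and the desired $\kappa$ vary. Approximate these data in $L^2$ by freezing them at one point of each of finitely many small cubes $Q$, which nearly fill the region. Put in each cube the corresponding pattern, with periodic potential $v_Q$, shrunk by a factor $k$. Let $w$ be the Newtonian potential of the resulting $\theta$. Compare it with $\tilde w=\sum_Q\eta_Qk^{-2}v_Q(kx)$, where $\eta_Q$ is a cutoff in $Q$. Take the cubes small, then $\eta_Q$ equal to 1 on most of $Q$, and then $k$ large. Then $\nabla^2(w-\tilde w)$ stays bounded and tends to zero in $L^2$. Its Newtonian potential $w-\tilde w$ tends to zero in $C^1$, and by Plancherel's theorem its Hessian tends to zero in $L^2$. We obtain an arrangement whose strain differs from that of the patterns by $o(1)$ in $L^2$. This preserves the averages of Lipschitz functions of the strain and of their pairwise products, which are all that we use. We have proved the following.

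\medskip
\noindent\textbf{Result 1.} \emph{For every arrangement, $g_D^2=\frac14\kappa a_0^2\phi(1-\phi)$ with $0\le\kappa\le9/4$. Every measurable $\kappa$ in this range occurs, and $\kappa=6/5$ for every isotropic arrangement. In particular, for any source,}
\begin{equation}
g_D\le\frac38a_0,\label{cap}
\end{equation}
\emph{with equality for $\phi=1/2$ and $\kappa=9/4$. Wherever the dictionary (\ref{PhiB}) holds, the mean field is $g_B$ and the mean square field is $g_B^2+g_D^2$.}
\medskip

The quadrature law is thus a sum of a squared mean and a variance. It is not a balance of the total elastic energy. In fact, (\ref{shear}) says that $\av{\epsilon^D_{ij}\sigma^D_{ij}}=0$. The medium has a negative bulk modulus, and the compression energy of the fluctuation cancels its shear energy exactly.

\section{The principal strain}
We now turn to Verlinde's own measure of the strain. For a symmetric matrix $A$ with eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$, put
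\[
e(A)=\lambda_1-\frac13\tr A,\qquad q(A)=\lambda_2-\lambda_3.
\]
The eigenvalues of $A'$ are $e$ and $(-e\pm q)/2$, so
\begin{equation}
\frac23A'_{ij}A'_{ij}=e^2+\frac13q^2,\qquad 0\le q\le3e.\label{alg}
\end{equation}
Below, $e$ and $q$ refer to the total strain, and the subscripts $B$ and $D$ refer to $\epsilon^B$ and $\epsilon^D$.

For the dark part alone, (\ref{shear}) and (\ref{alg}) give
\begin{equation}
\frac14\phi(1-\phi)\le\av{e_D^2}\le\phi(1-\phi).\label{two}
\end{equation}
Coated spheres have $q_D=0$ and attain the upper bound. Exchanging the roles of inclusion and medium, which replaces $(\chi,\phi,w)$ by $(1-\chi,1-\phi,-w)$, gives $q_D=3e_D$ and attains the lower bound. Mixing the two kinds of balls at the same $\phi$ gives all values in between.

For the total strain, (\ref{means}) and (\ref{shear}) give
\begin{equation}
\av{e^2}+\frac13\av{q^2}=e_B^2+\frac13q_B^2+\phi(1-\phi).\label{total}
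\end{equation}
Verlinde's equality assumption is $\av{q^2}=0$. To see when it is possible, we use a theorem of \v Sver\'ak \cite{Sverak}. Let $S(A)=|\det A|$ if the symmetric matrix $A$ has exactly one negative eigenvalue, and $S(A)=0$ otherwise. The theorem states that
\[
\int\big[S(A+\nabla\nabla v)-S(A)\big]dV\ge0
\]
for every constant symmetric $A$ and every $v\in C_c^\infty$. Replace $A$ by $A-tI$ and integrate over $t$. Since
\[
\int_{-\infty}^\infty S(A-tI)\,dt=\int_{\lambda_3}^{\lambda_2}(\lambda_1-t)(\lambda_2-t)(t-\lambda_3)\,dt=\frac14e(A)q(A)^3,
\]
the same inequality holds with $eq^3$ in place of $S$. Rule (\ref{rule}) now yields
\begin{equation}
\av{eq^3}\ge e_Bq_B^3\ge\frac13q_B^4.
\end{equation}
Thus $\av{q^2}=0$ forces $q_B=0$.

Conversely, let $q_B=0$. The case $\phi=0$ needs no inclusions, so let $\phi>0$. In suitable axes $\epsilon^B=\mathrm{diag}(2b-\frac32\phi,-b,-b)$ with $2b\ge\phi$. Put $f=\min(2b,1)$. Take slabs normal to the first axis that occupy the fraction $\phi/f$ of space, and fill them with coated spheres of fraction $f$. Apart from the fields inside the individual balls, the total strain is
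\[
\mathrm{diag}(2b,-b,-b)\ \text{ between slabs},\qquad
\mathrm{diag}(2b-\tfrac32f,-b,-b)\ \text{ in slabs}.
\]
The first matrix has $q=0$. If $f=2b$, the second is a multiple of the identity, and adding (\ref{coat}) keeps $q=0$. If $f=1\le2b$, the balls add nothing, and $2b-\frac32\ge-b$ again gives $q=0$. Gluing these patterns as in Section 4 gives an arrangement with $\av{q^2}=0$.

For a spherical source, the radial eigenvalue of $\epsilon^B$ is $-(g_B+r\,dg_B/dr)/a_0$, and the other two are $-g_B/a_0$. Hence $q_B=0$ exactly when $dg_B/dr\le0$.

\medskip
\noindent\textbf{Result 2.} \emph{If $g_D^2$ is defined as $\frac14a_0^2\av{e_D^2}$, it again equals $\frac14\kappa a_0^2\phi(1-\phi)$, and the exact range of $\kappa$ is $[1/4,1]$. Verlinde's equality assumption for the total strain can be realized if and only if $q_B=0$, and it then gives $\av{e^2}=e_B^2+\phi(1-\phi)$. For a spherical source it is possible exactly where $g_B$ does not increase outward.}
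\medskip

For a point mass $a_0e_B/2=2g_B/3$, so of the two definitions only (\ref{gamma}) gives the Newtonian term its correct coefficient. The obstruction in Result 2 concerns exact equality. For a spherical source $\epsilon^B=O(\phi)$ by (\ref{phi}), so coated spheres still give $\av{e^2}/\phi\to1$ as $\phi\to0$.

We can now treat the average that Dai and Stojkovic asked for. Their cancellation argument does not apply to $e$, which is a nonlinear function of the strain. For coated spheres, (\ref{coat}) gives
\begin{equation}
\av{e_D}=\int_\phi^1\frac{\phi}{t}\,dt=\phi\ln\frac1\phi,\label{log}
\end{equation}
where $t=(s/R)^3$. For small $\phi$ this exceeds any fixed multiple of the Newtonian strain.

However, no arrangement does better in order of magnitude. Let $0<\phi\le1/3$ and $1<p<\infty$. We have the identity $\nabla^2v=\frac32\nabla_i\nabla_j\nabla^{-2}(\nabla\nabla v)'_{ij}$. By the Calder\'on--Zygmund theorem, the $L^p$ norms of $\nabla^2v$ and $(\nabla\nabla v)'$ therefore bound each other. By (\ref{rule}) and (\ref{alg}), $\av{e_D^p}$ lies between two positive multiples of
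\[
\av{|\theta|^p}=(3/2)^p\big[\phi(1-\phi)^p+(1-\phi)\phi^p\big].
\]
It follows that
\begin{equation}
c_p\,\phi^{1/p}\le\av{e_D^p}^{1/p}\le C_p\,\phi^{1/p},\label{moments}
\end{equation}
with positive constants that depend only on $p$, and $C_p\le C/(p-1)$ for $p\le2$. Choose $p=1+1/\ln(1/\phi)$, for which $\phi^{1/p}\le3\phi$. Jensen's inequality gives
\begin{equation}
\av{e_D}\le3C\,\phi\ln\frac1\phi.\label{mean}
\end{equation}
For a point mass, $\phi\propto r^{-2}$ and $|e-e_D|=O(\phi)$. Power means with $p<1$ are at most the mean. We conclude as follows.

\medskip
\noindent\textbf{Result 3.} \emph{Far from a point mass, and for every arrangement, $\av{e^p}^{1/p}$ is of order $r^{-2/p}$ for $1<p<\infty$. For $0<p\le1$ it is $O(r^{-2}\ln r)$, and coated spheres attain this order at $p=1$. Only $p=2$ gives the $1/r$ law of flat rotation curves.}

\section{Inclusions of finite size}
For a spherical source, the quadrature law and an integrated form of its upper bound hold without taking any limit. Consider one arbitrary measurable set of inclusions inside the horizon radius $L$. Let $\phi(r)$ be the fraction of the sphere of radius $r$ that it covers, let $u^B$ be radial, and let $w$ be the Newtonian potential of $\theta$. In this section we average over spheres, as in \cite{DS}.

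The spherical mean of $\theta$ vanishes. Hence so do those of $w$ and of
\[
\gamma^D=-\frac{a_0}{2}(\nabla^2-\partial_r^2)w.
\]
Therefore (\ref{quad}) holds on almost every sphere that encloses the inclusion volume (\ref{phi}).

The function $w$ is $C^1$, vanishes at the origin, and is $O(1/r)$ at infinity. For $0\le\beta<1$ we can thus expand
\[
w=r^\beta\sum_{l\ge1,\,m}f_{lm}(\ln r)Y_{lm}
\]
with square integrable $f_{lm}$. Take the Fourier transform in $\ln r$, with frequency $\tau$, and put $z=\beta+i\tau$ and $\Lambda=l(l+1)\ge2$. The coefficients of $r^{2-\beta}\nabla^2w$ are $(z^2+z-\Lambda)\hat f_{lm}$, and those of $r^{2-\beta}(\nabla^2-\partial_r^2)w$ are $(2z-\Lambda)\hat f_{lm}$. Direct expansion gives
\begin{align*}
|z^2+z-\Lambda|^2-|2z-\Lambda|^2={}&\beta(1-\beta)(2\Lambda-3\beta-\beta^2)\\
&+(2\Lambda-3+2\beta+2\beta^2)\tau^2+\tau^4\ \ge\ 0.
\end{align*}
The spherical mean of $\theta^2$ is $\frac94\phi(1-\phi)$. Plancherel's theorem now gives the following inequality, and Fatou's lemma extends it to $\beta=1$.

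\medskip
\noindent\textbf{Result 4.} \emph{For inclusions of any size and shape, and for $0\le\beta\le1$,}
\begin{equation}
\int_0^\infty g_D^2\,r^{3-2\beta}dr\le\frac{9a_0^2}{16}\int_0^L\phi(1-\phi)\,r^{3-2\beta}dr.\label{finite}
\end{equation}
This is the bound $\kappa\le9/4$ in integrated form, with the same constant.

\section{The Newtonian regime}
For a point mass, $V_M(r)$ equals the whole volume $4\pi r^3/3$ at
\[
r_*=\sqrt{2GM/a_0},
\]
where $g_B=a_0/2$. This is the boundary of Verlinde's dark gravity regime. Equation (\ref{phi}) cannot hold for $r<r_*$, because the inclusions would not fit. In that region Verlinde obtains $g_B$ from the area law.

Suppose that (\ref{phi}) holds for $r_*\le r\le L$. Then the ball $r<r_*$ is completely filled, as Verlinde noted. So $\phi=1$ inside it, and $\phi=r_*^2/(3r^2)$ outside. By (\ref{shear}), small inclusions outside the ball produce no fluctuating strain inside it. The law for a point mass is
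\begin{equation}
g^2=\begin{cases}
g_B^2+\kappa\,\dfrac{a_0g_B}{6}\left(1-\dfrac{2g_B}{3a_0}\right),&g_B<a_0/2,\\[2ex]
g_B^2,&g_B>a_0/2.
\end{cases}\label{point}
\end{equation}
For the Sun, with $a_0=7\times10^{-10}\,\mathrm{m/s^2}$, we have $r_*\approx4100$ AU, and the planets feel no dark force.

At $r_*$, the value of $g_D^2$ jumps by $\kappa a_0^2/18$. Yoon rejects such a jump, and for this reason continues (\ref{old}) into the Newtonian regime \cite{Yoon}. That continuation violates (\ref{cap}) as soon as $g_B>27a_0/32$. One may instead smooth the profile of $\phi$, and the Galaxy may also change it. The bound (\ref{cap}) holds for every profile.

The same bound holds at the planets if we keep the filled ball and let the outer inclusions have finite size, as in Section 6. For $r<r_*$ we have $\theta=0$, and the spherical term $\phi$ in the outer source produces no strain there. Any second directional derivative of $1/|x|$ is at most $2/|x|^3$ in modulus. Hence
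\[
|\gamma^D(x)|\le\frac{3a_0}{8\pi}\int_{|y|>r_*}\frac{\chi(y)\,dV}{|x-y|^3}
\le\frac{3a_0}{2(1-r/r_*)^3}\int_{r_*}^\infty\frac{r_*^2\,ds}{3s^3}
=\frac{a_0}{4(1-r/r_*)^3}.
\]
This is below $3a_0/8$ for $r\le r_*/8$, which is about 500 AU.

Let us then assume, with Yoon, that a planet feels the central acceleration $\sqrt{g_B^2+g_D^2}$, and use only (\ref{cap}). The anomalous acceleration obeys
\begin{equation}
0\le g-g_B\le\frac{g_D^2}{2g_B}\le\frac{9a_0^2}{128\,g_B},\label{anom}
\end{equation}
whereas (\ref{old}) gives about $a_0/12$. Consider an orbit with semimajor axis $a_p$, eccentricity $e_p$ and true anomaly $\psi$. To first order in the perturbation, Gauss's equation gives the perihelion shift per revolution
\[
\Delta\omega=\frac{1}{GMe_p}\int_0^{2\pi}(g-g_B)\,r^2\cos\psi\,d\psi.
\]
The positive and negative parts of $\cos\psi$ each integrate to 2, and $r\le a_p(1+e_p)$. So
\begin{equation}
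|\Delta\omega|\le\frac{9(1+e_p)^4}{64\,e_p}\left(\frac{a_0a_p^2}{GM}\right)^2.\label{prec}
\end{equation}
Table 1 evaluates this bound. For every planet it is smaller than the observational uncertainty used in \cite{Hees}.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Planet & Quadrature with (\ref{old}) & Bound (\ref{prec}) & Observed\\
\hline
Mercury & $-727$ & $4\times10^{-5}$ & $0.4\pm0.6$\\
Venus & $-1084$ & $0.003$ & $0.2\pm1.5$\\
Earth & $-1273$ & $0.003$ & $-0.2\pm0.9$\\
Mars & $-1546$ & $0.002$ & $-0.04\pm0.15$\\
Jupiter & $-2895$ & $0.07$ & $-41\pm42$\\
Saturn & $-3910$ & $0.3$ & $0.15\pm0.65$\\
\hline
\end{tabular}
\caption{Anomalous perihelion precession in milliarcseconds per century. The second column, the orbital elements and $a_0$ are from \cite{CL}. The third column bounds the absolute value and is rounded up. The last column gives the ephemeris values quoted in \cite{Hees}.}
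\end{table}

\section{Discussions and Conclusions}
Each side of the dispute is right about a different moment of the same field. The mean of $\gamma$ is exactly Newtonian, in agreement with Dai and Stojkovic, and using the principal strain gains at most a logarithm. The mean square of $\gamma$ obeys Yoon's quadrature law exactly. Its dark term, however, is proportional to $\phi(1-\phi)$, because a medium that has been removed completely can no longer fluctuate. This provides the screening called for in \cite{Hees,CL}, with no new field or scale.

Far from a point mass, (\ref{point}) gives the Tully--Fisher relation $v^4=\kappa a_0GM/6$. For isotropic arrangements, Milgrom's constant is therefore $a_0/5$, whatever the shape of the inclusions. With Verlinde's definition of $g_D$ it lies between $a_0/24$ and $a_0/6$ for every arrangement, and no equality assumption is needed. The ceiling (\ref{cap}) resembles the maximum halo acceleration that Brada and Milgrom found in MOND \cite{BM}. It also shows that no arrangement can produce the divergent accelerations for thin disks noted in \cite{YPH}.

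These conclusions have limits. Like Verlinde, we have used linear elasticity even where the strain is of order one. For nonspherical sources we have taken the mean displacement (\ref{PhiB}) as given, and we have not shown that the resulting force is conservative. We have made no fit to galaxy data. Finally, the elastic model does not explain why matter should respond to the root mean square. Result 3 shows that a microscopic derivation has to explain this, since no choice of inclusions gives flat rotation curves from the mean.

\end{document}
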